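\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\rmax}{r_{\max}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}

\title{A Short Proof of the Vanishing of Homology\\ in Random \v{C}ech Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

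\begin{document}
\maketitle

\begin{abstract}
Bobrowski and Weinberger located the transition at which the $k$-th homology of
a random \v{C}ech complex on the flat torus becomes that of the torus. We give
a short proof of their theorem, with no Morse theory for the distance function
and no second moment computation. Above the transition, we enlarge the complex
by gluing cones along cones. Below it, we construct cycles that repel each
other, and conclude that the Betti number dominates a binomial random variable.
\end{abstract}

\section{Introduction}

Three lines of research meet in the theorem that is reproved here. The oldest
concerns connectivity. Erd\H{o}s and R\'enyi \cite{ER} found that a random
graph on $n$ vertices becomes connected when its mean degree passes $\log n$,
and the same holds for random geometric graphs on the torus (see
\cite{Penrose}). The second line replaces graphs by simplicial complexes, and
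connectivity by the vanishing of a homology group. It was opened by Linial and
Meshulam \cite{LM}, and was taken up for geometric complexes by Kahle
\cite{Kahle}. The third is the study of random coverings, where Flatto and
Newman \cite{FN} determined how many small balls are needed to cover a closed
manifold.

Bobrowski and Weinberger \cite{BW} brought these together. Take a Poisson
process of intensity $n$ on the flat torus $\T^d$, form its \v{C}ech complex at
radius $r$, and let $\Lambda$ be the mean number of points in a ball of radius
$r$. Their main theorem \cite[Theorem 5.4]{BW} says that for $1\le k\le d-1$,
the $k$-th homology of the complex is likely to agree with that of $\T^d$ when
$\Lambda$ is above $\log n+k\log\log n$, and likely to differ from it when
$\Lambda$ is below $\log n+(k-2)\log\log n$.

The theorem was extended to closed Riemannian manifolds by Bobrowski and
Oliveira \cite{BO}, who also removed an extra margin of $\log\log\log n$ from
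the lower threshold. Manifolds with boundary are treated in \cite{KTV}.
Bobrowski \cite{Bob} then found the sharp threshold for the event that the
homology is correct at \emph{all} radii from $r$ on. It is
$\log n+(k-1)\log\log n$ for $k\le d-2$, which improves the upper threshold in
those degrees. All of these papers rest on Morse theory for the distance
function \cite{GR}. The lower threshold is the laborious half of \cite{BW}. One
shows that a critical point creates a cycle when an annulus around it is
covered, estimates the probability of this covering, and then bounds the
variance of the number of such cycles by going through the ways in which two of
them can overlap. The same plan is followed in \cite{BO,KTV}.

Our proof of the lower threshold has one new ingredient. We surround a
$k$-simplex by a \emph{cage}, which is a bounded number of points in a thin
spherical shell. Asking for the cage costs only a constant factor in
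probability, and it does two jobs. One of its points completes the simplex to an
explicit cycle, so no annulus has to be covered. The cage also prevents any
other caged simplex from having its center nearby. Hence the probability of
finding a caged simplex in a small ball \emph{equals} the expected number there.
Distant balls are independent, and no variance is needed. The upper threshold
follows from a brief argument with cones. The one integral that both halves use
is evaluated by scaling.

Several ideas are borrowed. From \cite{BW} we keep the comparison with the
complex at a fixed radius, the first moment count of critical simplexes, and the
use of an isolated $k$-simplex born within a relative distance $\Lambda^{-2}$ of
$r$. Isolated faces are studied in their own right in \cite{IY}. Boundaries of
$(k+1)$-simplexes serve as cycles in the sparse regime in \cite{Kahle,KM}; for
the dense regime, compare the description of the last obstructions in
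\cite{Bob}. Grouping simplexes by their smallest enclosing balls is due to
Attali, Lieutier and Salinas \cite{ALS} and to Bauer and Edelsbrunner \cite{BE}.
Lemma \ref{lem:cone} is a form of their argument that does not need general
position. Apart from elementary homology, the only results that the proof quotes
are the Nerve Lemma, the Mecke formula and Chernoff's bound.

Sections \ref{sec:top}--\ref{sec:notation} set up the objects, and Section
\ref{sec:main} states the results. The lemmas behind the two thresholds are
stated in Sections \ref{sec:upper} and \ref{sec:lower}, and the proofs follow in
Section \ref{sec:proofs}. The scaling computation is in the Appendix.

\section{Topological background}\label{sec:top}

\subsection{Homology}

We take coefficients in $\F$, which is either a field or $\Z$, and write
$\beta_k$ for the rank of $H_k$. Other coefficients are discussed at the end of
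Section \ref{sec:main}. Recall that $H_k(\T^d)\cong\F^{\binom dk}$. A simplicial
complex is a \emph{cone with apex $p$} if $\{p\}$ is a simplex and adding $p$ to
any simplex gives a simplex. Cones are contractible. For these facts, and for
the exact sequences of pairs and triples, see \cite{Hatcher}.

\subsection{\v{C}ech complexes}

Let $B_r(x)$ denote the closed ball of radius $r$ around $x$. For a finite set
$\cP$ in a metric space, the \emph{\v{C}ech complex} $\cC(\cP,r)$ is the nerve
of the balls $B_r(p)$, $p\in\cP$. Thus a nonempty set $\cY\subset\cP$ is a
simplex exactly when some ball of radius $r$ contains it.

\begin{lem}[Nerve Lemma, {\cite[Corollary 4G.3]{Hatcher}}]\label{lem:nerve}
A paracompact space is homotopy equivalent to the nerve of any open cover whose
nonempty finite intersections are all contractible.
\end{lem}

\subsection{Smallest enclosing balls}

For a finite nonempty set $\cY\subset\R^d$, let $B(\cY)$ be a closed ball of
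least radius containing $\cY$. Its center $C(\cY)$ and radius $R(\cY)$ will be
called the \emph{center} and \emph{radius} of $\cY$. The next lemma is standard,
and a version of it appears in \cite{BW}.

\begin{lem}\label{lem:ball}
If $\cY\subset B_t(y)$, then $\norm{y-C(\cY)}^2\le t^2-R(\cY)^2$. Consequently
$B(\cY)$ is unique, and it depends continuously on the points of $\cY$.
\end{lem}

\begin{proof}
Put $C(\cY)$ at the origin and write $R=R(\cY)$. The function
$g(z)=\max_{x\in\cY}\norm{x-z}^2-\norm{z}^2$ is a maximum of affine functions,
so it is convex, and $g(0)=R^2$. By the minimality of $R$, for $0<s<1$,
\[
R^2\le g(sy)+s^2\norm{y}^2\le(1-s)R^2+s\,g(y)+s^2\norm{y}^2 .
\]
Subtract $R^2$, divide by $s$ and let $s\to0$. This gives
$R^2\le g(y)\le t^2-\norm{y}^2$. Taking $t=R$ shows uniqueness. If each point
moves by at most $\delta$, then the radius changes by at most $\delta$, and the
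inequality applies to the new center with $t=R+2\delta$. This shows continuity.
\end{proof}

\section{The flat torus}\label{sec:torus}

Let $\T^d=\R^d/\Z^d$ with the quotient metric. Two points of $\R^d$ at distance
at most $1/2$ keep their distance in $\T^d$. A ball of radius at most $1/4$ in
$\T^d$ is therefore an isometric copy of a Euclidean ball, and we use vector
notation inside it. Fix
\[
\rmax:=1/10 .
\]
Suppose that $\cY\subset\T^d$ lies in some ball of radius $\rmax$, and let
$x\in\cY$. Every ball of radius at most $\rmax$ that contains $\cY$ lies in
$B_{1/5}(x)$. So $B(\cY)$, $C(\cY)$ and $R(\cY)$ are well defined, and Lemma
\ref{lem:ball} holds for $t\le\rmax$. For $r\le\rmax$, the simplexes of
$\cC(\cP,r)$ are the subsets of $\cP$ of radius at most $r$.

\begin{lem}\label{lem:cover}
If the balls $B_{\rmax}(p)$, $p\in\cP$, cover $\T^d$, then $\cC(\cP,\rmax)$ is
homotopy equivalent to $\T^d$.
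\end{lem}

\begin{proof}
Since $\cP$ is finite, open balls of a slightly larger radius $s<1/8$ have the
same nerve. Any of them that share a point $y$ lie in $B_{1/4}(y)$, where their
intersection is convex. Apply Lemma \ref{lem:nerve}.
\end{proof}

\section{Definitions and notation}\label{sec:notation}

Let $\cP_n$ be a Poisson process on $\T^d$ with constant intensity $n$. The
number of its points in a set $A$ is Poisson with mean $n\vol(A)$, and its
restrictions to disjoint sets are independent. We write
\[
\cC(n,r):=\cC(\cP_n,r),\qquad \beta_k(r):=\beta_k(\cC(n,r)),\qquad
\Lambda:=\omega_dnr^d,
\]
where $\omega_d$ is the volume of the unit ball in $\R^d$. Throughout, we assume
\begin{equation}\label{eq:standing}
1\le k\le d-1,\qquad r\le\rmax,\qquad \Lambda\ge1 .
\end{equation}
The letters $a,b,a_1,b_1,\ldots$ stand for positive constants that depend only
on $d$ and $k$.

\section{Main results}\label{sec:main}

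We prove two estimates that hold for every $n$.

\begin{prop}\label{prop:main}
There are constants $a,b$ such that, under \eqref{eq:standing},
\begin{align}
\prob{H_k(\cC(n,r))\not\cong H_k(\T^d)}
 &\le b\,n\Lambda^ke^{-\Lambda}+b\,e^{-n/b},\label{eq:upper}\\
\prob{\beta_k(r)\le a\,n\Lambda^{k-2}e^{-\Lambda}}
 &\le\exp\left(-a\,n\Lambda^{k-2}e^{-\Lambda}\right).\label{eq:lower}
\end{align}
\end{prop}

The theorem of Bobrowski and Weinberger follows at once.

\begin{thm}\label{thm:main}
Let $r=r(n)$ satisfy \eqref{eq:standing}, and let $w(n)\to\infty$. Then
\[
\lim_{n\to\infty}\prob{H_k(\cC(n,r))\cong H_k(\T^d)}=
\begin{cases}
1&\Lambda=\log n+k\log\log n+w(n),\\
0&\Lambda=\log n+(k-2)\log\log n-w(n).
\end{cases}
\]
\end{thm}

The proof also returns their bounds on the mean \cite[Proposition 5.2]{BW}.

\begin{cor}\label{cor:mean}
There are constants $a,b$ such that, if $r\to0$ and $\Lambda\ge1$, then for
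large $n$,
\[
a\,n\Lambda^{k-2}e^{-\Lambda}\le\E\{\beta_k(r)\}
\le\beta_k(\T^d)+b\,n\Lambda^ke^{-\Lambda}.
\]
\end{cor}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The range \eqref{eq:standing} contains the regime $r\to0$,
$\Lambda\to\infty$ in which \cite{BW} works. Some restriction of this kind has
to be made. For large $r$ the complex is a full simplex. When $n\Lambda^{k+1}$
tends to a positive constant, $\beta_k$ has a Poisson limit (cf.~\cite{KM}) and
can equal $\binom dk$ by accident. As in \cite{BO}, we do not need the hypothesis
$w(n)\gg\log\log\log n$ that \cite{BW} imposes for the lower threshold.
\item The choice of coefficients plays no role. For any abelian group $G$, the
proof of \eqref{eq:upper} is unchanged, and the proof of \eqref{eq:lower}
exhibits a direct summand $G^m$ of $H_k(\cC(n,r);G)$ with
$m>a\,n\Lambda^{k-2}e^{-\Lambda}$.
\end{enumerate}

\section{Upper bound -- Critical simplexes}\label{sec:upper}

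We compare $\cC(n,r)$ with $\cC(n,\rmax)$, which is almost always homotopy
equivalent to the torus. Call a simplex $\cY$ of $\cC(n,\rmax)$ \emph{critical}
if the interior of $B(\cY)$ contains no point of $\cP_n$. For $j\ge1$, let
\[
N_j(r):=\#\{\text{critical $j$-simplexes $\cY$ with }r<R(\cY)\le\rmax\}.
\]
The first lemma, which is deterministic, says that only critical simplexes can
change the homology. The second says that they are rare.

\begin{lem}\label{lem:cone}
The relative homology $H_j(\cC(n,\rmax),\cC(n,r))$ is generated by at most
$N_j(r)$ elements. In particular, it vanishes if $N_j(r)=0$.
\end{lem}

\begin{lem}\label{lem:critical}
For $j\in\{k,k+1\}$ we have $\E\{N_j(r)\}\le b_1\,n\Lambda^{j-1}e^{-\Lambda}$.
\end{lem}

\section{Lower bound -- Caged simplexes}\label{sec:lower}

Set
\[
\eta:=\frac1{20k^2},\qquad \eps:=\frac\eta\Lambda\le\eta,\qquad
r':=(1+2\eps)r,\qquad r'':=(1+3\eps)r .
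\]
Fix unit vectors $u_0,\ldots,u_k\in\R^d$ that form a regular $k$-simplex
centered at the origin, so that $\langle u_i,u_l\rangle=-1/k$ for $i\ne l$. Say
that $\cY=\{x_0,\ldots,x_k\}$ is \emph{nearly regular} if, for some labeling,
\[
x_l=C(\cY)+R(\cY)v_l\quad\text{with}\quad\norm{v_l-u_l}<\eta,
\qquad 0\le l\le k .
\]
This property is preserved by translations and dilations. The set
$\{u_0,\ldots,u_k\}$ has center $0$ and radius $1$, because the average of
$\norm{u_l-y}^2$ over $l$ is $1+\norm{y}^2$. By continuity (Lemma
\ref{lem:ball}), all sufficiently small perturbations of it are nearly regular.

Next, fix a partition of the unit sphere into finitely many Borel sets $\Gamma$,
each of positive area and of diameter at most $\eta$. It depends only on $d$ and
$k$. The \emph{sectors} around a point $c$ are the sets
\[
\{c+s\theta:\ r'<s\le r'',\ \theta\in\Gamma\}.
\]

\begin{defn}\label{def:caged}
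A $k$-simplex $\cY$ of $\cC(n,r)$, with center $c$, is \emph{caged} if
\begin{enumerate}
\item[(1)] $\cY$ is nearly regular and $(1-\eps^2)r<R(\cY)\le r$,
\item[(2)] $\cP_n\cap B_{r'}(c)=\cY$,
\item[(3)] every sector around $c$ contains at least $k+2$ points of $\cP_n$.
\end{enumerate}
\end{defn}

Conditions (1) and (2) follow \cite{BW}, and keep $\cY$ from being a face of a
larger simplex. Condition (3) is the cage. The shell has relative thickness of
order $1/\Lambda$, so each sector expects a constant number of points. We need
three properties of caged simplexes.

\begin{lem}[Cycles]\label{lem:cycles}
The Betti number $\beta_k(r)$ is at least the number of caged simplexes.
\end{lem}

\begin{lem}[Repulsion]\label{lem:repulsion}
The centers of two distinct caged simplexes are more than $r$ apart.
\end{lem}

\begin{lem}[Abundance]\label{lem:abundance}
For every Borel set $Q\subset\T^d$, the expected number of caged simplexes with
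center in $Q$ is at least $a_1\vol(Q)\,n\Lambda^{k-2}e^{-\Lambda}$.
\end{lem}

\section{Proofs}\label{sec:proofs}

We first deduce the main results from the five lemmas of Sections
\ref{sec:upper} and \ref{sec:lower}, and then prove the lemmas.

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:main}]
{\bf Upper bound:} Cut $\T^d$ into $m=(10d)^d$ equal cubes, each of diameter at
most $\rmax$. Let $E$ be the event that all of them meet $\cP_n$. Then
$\prob{E^c}\le me^{-n/m}$, and on $E$ we have
$H_k(\cC(n,\rmax))\cong H_k(\T^d)$ by Lemma \ref{lem:cover}. If
$N_k(r)=N_{k+1}(r)=0$, then Lemma \ref{lem:cone} and the exact sequence of the
pair give $H_k(\cC(n,r))\cong H_k(\cC(n,\rmax))$. By Markov's inequality and
Lemma \ref{lem:critical}, the probability in \eqref{eq:upper} is at most
$2b_1n\Lambda^ke^{-\Lambda}+me^{-n/m}$.

{\bf Lower bound:} Choose a maximal set of points $z_1,\ldots,z_M\in\T^d$ at
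mutual distances at least $4r$, and put $Q_i=B_{r/2}(z_i)$. The balls
$B_{4r}(z_i)$ cover the torus, so $\sum_i\vol(Q_i)\ge8^{-d}$. Let $X_i$ be the
number of caged simplexes with center in $Q_i$.

By Lemma \ref{lem:repulsion}, $X_i\in\{0,1\}$. Moreover, $X_i$ is determined by
the points of $\cP_n$ within distance $r/2+r''<2r$ of $z_i$. The $X_i$ are
therefore independent, and by translation invariance they have the same law.
Hence $X=\sum_iX_i$ is binomial. Lemmas \ref{lem:cycles} and
\ref{lem:abundance} give
\begin{equation}\label{eq:binomial}
\beta_k(r)\ge X,\qquad
\mu:=\E\{X\}\ge8^{-d}a_1\,n\Lambda^{k-2}e^{-\Lambda}.
\end{equation}
Chernoff's bound $\prob{X\le\mu/2}\le e^{-\mu/8}$ \cite[Theorem 2.1]{JLR} now
yields \eqref{eq:lower} with $a=8^{-d-1}a_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first case, for large $n$,
\[
n\Lambda^ke^{-\Lambda}=(\Lambda/\log n)^ke^{-w(n)}
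\le(k+1+w(n))^ke^{-w(n)}\to0,
\]
and we apply \eqref{eq:upper}. In the second case
$n\Lambda^{k-2}e^{-\Lambda}\to\infty$. Indeed, if
$1\le\Lambda\le\frac12\log n$, this quantity is at least $\sqrt n/\log n$.
Otherwise it equals $(\Lambda/\log n)^{k-2}e^{w(n)}$, with
$\frac12\le\Lambda/\log n\le2$ for large $n$. By \eqref{eq:lower},
$\beta_k(r)>\binom dk$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
The lower bound is \eqref{eq:binomial}. By Lemma \ref{lem:cone}, and with $E$
and $m$ as above,
\[
\beta_k(r)\le\beta_k(\rmax)+N_{k+1}(r)
\le\beta_k(\T^d)+|\cP_n|^{k+1}\mathbf 1_{E^c}+N_{k+1}(r).
\]
By Cauchy--Schwarz, the middle term has mean $O(n^{k+1}e^{-n/(2m)})$. This is
$o(e^{-\Lambda})$, since $\Lambda=o(n)$. Lemma \ref{lem:critical} bounds the
last term.
\end{proof}

\subsection{Proofs for Section \ref{sec:upper}}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
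Consider the balls $B(\cY)$, where $\cY\subset\cP_n$ and $r<R(\cY)\le\rmax$.
List them without repetition as $B^1,\ldots,B^q$, in order of nondecreasing
radius. Let $\Delta_i$ be the complex of all nonempty subsets of
$\cP_n\cap B^i$, and set
\[
K_0=\cC(n,r),\qquad K_i=K_{i-1}\cup\Delta_i,\qquad\text{so that}\quad
K_q=\cC(n,\rmax).
\]
Fix $i$, and let $c$ and $t$ be the center and radius of $B^i$. By the
uniqueness in Lemma \ref{lem:ball}, a simplex $\cY\in\Delta_i$ has either
$R(\cY)<t$ or $B(\cY)=B^i$. In the first case $\cY\in K_{i-1}$. In the second
case $\cY\notin K_{i-1}$, because no other ball of radius at most $t$ contains
$\cY$. Thus
\[
L:=K_{i-1}\cap\Delta_i=\{\cY\in\Delta_i:R(\cY)<t\}.
\]

Suppose that the interior of $B^i$ contains a point $p\in\cP_n$, and let
$\cY\in L$. Move $c$ slightly toward $C(\cY)$. Its distance to each point of
$\cY$ becomes less than $t$, by convexity of the norm, and its distance to $p$
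stays less than $t$. So $\cY\cup\{p\}\in L$. Hence $L$ and $\Delta_i$ are both
cones with apex $p$, and $H_j(K_i,K_{i-1})\cong H_j(\Delta_i,L)=0$.

If there is no such $p$, then every simplex of $K_i\setminus K_{i-1}$ is
critical. So in both cases, $H_j(K_i,K_{i-1})$ needs no more generators than
there are critical $j$-simplexes in $K_i\setminus K_{i-1}$. The exact sequences
of the triples $(K_i,K_{i-1},K_0)$ let us add these bounds over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:critical}]
A ball of radius $t\le\rmax$ has no point of $\cP_n$ in its interior with
probability $e^{-\lambda}$, where $\lambda=\omega_dnt^d$. Apply Lemma
\ref{lem:count} to the family of all $(j+1)$-point sets. Using $\Lambda\ge1$,
\[
\E\{N_j(r)\}\le Dn\int_\Lambda^\infty\lambda^{j-1}e^{-\lambda}\,d\lambda
\le Dn\Lambda^{j-1}e^{-\Lambda}\int_0^\infty(1+s)^{j-1}e^{-s}\,ds .\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

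\begin{proof}[Proof of Lemma \ref{lem:cycles}]
Let $\cY=\{x_0,\ldots,x_k\}$ be caged, and put its center at the origin.

\emph{$\cY$ is not a face of any $(k+1)$-simplex of $\cC(n,r)$.} Suppose that
$p\in\cP_n$ and $\cY\cup\{p\}\subset B_r(y)$. Lemma \ref{lem:ball} and (1) give
$\norm y^2\le r^2-R(\cY)^2\le2\eps^2r^2$. So $\norm p\le r'$, and $p\in\cY$
by (2).

\emph{$\cY$ lies on a $k$-cycle that contains no other caged simplex.} Since
$k<d$, there is a unit vector $\nu$ orthogonal to $u_0,\ldots,u_k$. Put
$y_i=(\nu-u_i)/(2k)$. For $l\ne i$,
\[
\norm{y_i}^2=\langle u_l,y_i\rangle=\frac1{2k^2}\le\langle\nu,y_i\rangle .
\]
Hence $\nu$, and every $u_l$ with $l\neq i$, is within distance
$\sqrt{1-1/(2k^2)}\le1-5\eta$ of $y_i$. By (3), there is a point $p\in\cP_n$ in
the sector that contains the direction $\nu$. We have
\[
\norm{p-r\nu}\le(3\eps+\eta)r\le4\eta r,\qquad
\norm{x_l-ru_l}\le(\eps^2+\eta)r\le4\eta r .
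\]
So for each $i$, the set $(\cY\setminus\{x_i\})\cup\{p\}$ lies in the ball of
radius $(1-\eta)r$ around $ry_i$. It is therefore a simplex of $\cC(n,r)$, and
it is not caged, because its radius violates (1). The formal boundary
\[
\gamma_{\cY}:=\partial[p,x_0,\ldots,x_k]
\]
is the required cycle, and $\cY$ has coefficient $1$ in it.

Now let $N$ be the number of caged simplexes, and map each $k$-cycle to the
vector in $\F^N$ of its coefficients on them. By the first claim, this map
vanishes on boundaries. By the second, it sends the cycles $\gamma_\cY$ to the
standard basis. Thus $\F^N$ is a direct summand of $H_k(\cC(n,r))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repulsion}]
Let $\cY$ and $\tilde\cY$ be caged, with centers $0$ and $tv$, where
$\norm v=1$ and $0\le t\le r$. If $t\le2\eps r$, then
$\tilde\cY\subset B_r(tv)\subset B_{r'}(0)$, and (2) forces $\tilde\cY=\cY$.

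If $t>2\eps r$, consider the sector around $0$ that contains the direction $v$.
Each of its points $s\theta$ satisfies
\[
\norm{s\theta-tv}\le(s-t)+t\norm{\theta-v}\le s-t/2\le r''-\eps r=r' .
\]
By (3) for $\cY$, the ball $B_{r'}(tv)$ contains at least $k+2$ points of
$\cP_n$. This contradicts (2) for $\tilde\cY$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:abundance}]
Given (1), conditions (2) and (3) say that $\cP_n\setminus\cY$ misses
$B_{r'}(c)$ and has at least $k+2$ points in each sector around $c$. These
regions are disjoint. The mean number of points of $\cP_n$ in the ball is
\[
\Lambda(1+2\eps)^d\le\Lambda+3^d\Lambda\eps\le\Lambda+3^d .
\]
The mean number in the whole shell is
\[
\Lambda\left((1+3\eps)^d-(1+2\eps)^d\right)\ge\Lambda\eps=\eta ,
\]
and each of the boundedly many sectors takes a fixed positive fraction of this.
So for a given $c$, the process $\cP_n$ meets all the requirements with
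probability at least $a_2e^{-\Lambda}$. Apply Lemma \ref{lem:count} to the
nearly regular sets, for which $D>0$. The expected number in question is at
least
\[
Dn\vol(Q)\,a_2e^{-\Lambda}
\int_{(1-\eps^2)^d\Lambda}^{\Lambda}\lambda^{k-1}\,d\lambda
\ \ge\ \frac{Da_2}{k}\vol(Q)\,n\,e^{-\Lambda}\,\eps^2\Lambda^k .
\]
Since $\eps^2=\eta^2\Lambda^{-2}$, this is the stated bound.
\end{proof}

\section{Conclusion}

The two thresholds come from the same integral,
$n\int\lambda^{j-1}e^{-\lambda}\,d\lambda$. Taking $j=k+1$ and all
$\lambda>\Lambda$ gives the order $n\Lambda^ke^{-\Lambda}$ of the upper bound.
Taking $j=k$ and a window of length about $1/\Lambda$ just below $\Lambda$ gives
the order $n\Lambda^{k-2}e^{-\Lambda}$ of the lower bound. The cage turns this
second expectation into a probability, and as a by-product the failure
probability in \eqref{eq:lower} is exponentially small in that expectation.

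We have treated only the flat torus, where scaling is exact. The Riemannian
results of \cite{BO,KTV}, and the sharp thresholds and Poisson limits of
\cite{Bob}, are not reproved here.

\appendix

\section{Palm theory and scaling}

The Mecke formula \cite[Theorem 4.4]{LP} states that for measurable $h\ge0$,
\begin{equation}\label{eq:mecke}
\E\Big\{\sum_{\cY\subset\cP_n,\ |\cY|=j+1}h(\cY,\cP_n\setminus\cY)\Big\}
=\frac{n^{j+1}}{(j+1)!}\int_{(\T^d)^{j+1}}
\E\{h(\{x_0,\ldots,x_j\},\cP_n)\}\,dx_0\cdots dx_j .
\end{equation}

In the next lemma, $j\ge1$ and $\cS$ is a measurable family of $(j+1)$-point
subsets of $\R^d$ that is closed under translations and dilations. Membership in
$\cS$ then makes sense for subsets of $\T^d$ of radius at most $\rmax$. For
$c\in\T^d$ and $t\le\rmax$, we let $A(c,t)$ be a set of point configurations,
jointly measurable in $c$, $t$ and the configuration. We assume that
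$\prob{\cP_n\in A(c,t)}$ does not depend on $c$, and write it as $\pi(\lambda)$
with $\lambda=\omega_dnt^d$.

\begin{lem}\label{lem:count}
There is a finite constant $D$, depending only on $\cS$ and positive if $\cS$
has positive measure, with the following property. For Borel $Q\subset\T^d$ and
$0\le r_1\le r_2\le\rmax$, the number of sets $\cY\subset\cP_n$ with
\[
\cY\in\cS,\qquad C(\cY)\in Q,\qquad r_1<R(\cY)\le r_2,\qquad
\cP_n\setminus\cY\in A(C(\cY),R(\cY))
\]
has mean
\[
D\,n\vol(Q)\int_{\omega_dnr_1^d}^{\omega_dnr_2^d}
\lambda^{j-1}\pi(\lambda)\,d\lambda .
\]
\end{lem}

\begin{proof}
For $Q\subset\R^d$, let $V(Q,t)$ be the Lebesgue measure of the tuples in
$(\R^d)^{j+1}$ that form a set in $\cS$ with center in $Q$ and radius at most
$t$. As a function of $Q$, this is a translation invariant measure that is
finite on bounded sets. So $V(Q,t)=f(t)\vol(Q)$ for some finite $f(t)$. Dilation
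gives $V(tQ,t)=t^{d(j+1)}V(Q,1)$, and hence
\[
V(Q,t)=f(1)\,t^{dj}\vol(Q).
\]
In particular, $f(1)>0$ if $\cS$ has positive measure.

Identify $Q\subset\T^d$ with a subset of $[0,1)^d$. The tuples in $\T^d$ with
center in $Q$ and radius at most $\rmax$ correspond bijectively to those in
$\R^d$, and the correspondence preserves measure. By \eqref{eq:mecke}, the mean
we want is
\[
\frac{n^{j+1}}{(j+1)!}\,f(1)\vol(Q)\int_{r_1}^{r_2}\pi(\omega_dnt^d)\,d(t^{dj}).
\]
Substituting $\lambda=\omega_dnt^d$ gives the claim, with
$D=jf(1)/(\omega_d^j(j+1)!)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} D.~Attali, A.~Lieutier and D.~Salinas.
Vietoris--Rips complexes also provide topologically correct reconstructions of
sampled shapes. \emph{Comput. Geom.} 46 (2013), 448--465.

\bibitem{BE} U.~Bauer and H.~Edelsbrunner.
The Morse theory of \v{C}ech and Delaunay complexes.
\emph{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762. arXiv:1312.1231.

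\bibitem{Bob} O.~Bobrowski.
Homological connectivity in random \v{C}ech complexes.
\emph{Probab. Theory Related Fields} 183 (2022), 715--788. arXiv:1906.04861.

\bibitem{BO} O.~Bobrowski and G.~Oliveira.
Random \v{C}ech complexes on Riemannian manifolds.
\emph{Random Structures Algorithms} 54 (2019), 373--412. arXiv:1704.07204.

\bibitem{BW} O.~Bobrowski and S.~Weinberger.
On the vanishing of homology in random \v{C}ech complexes.
\emph{Random Structures Algorithms} 51 (2017), 14--51. arXiv:1507.06945.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi.
On random graphs I. \emph{Publ. Math. Debrecen} 6 (1959), 290--297.

\bibitem{FN} L.~Flatto and D.~J.~Newman.
Random coverings. \emph{Acta Math.} 138 (1977), 241--264.

\bibitem{GR} V.~Gershkovich and H.~Rubinstein.
Morse theory for min-type functions. \emph{Asian J. Math.} 1 (1997), 696--715.

\bibitem{Hatcher} A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

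\bibitem{IY} S.~K.~Iyer and D.~Yogeshwaran.
Thresholds for vanishing of `isolated' faces in random \v{C}ech and
Vietoris--Rips complexes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 1869--1897.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{Kahle} M.~Kahle.
Random geometric complexes. \emph{Discrete Comput. Geom.} 45 (2011), 553--573.

\bibitem{KM} M.~Kahle and E.~Meckes.
Limit theorems for Betti numbers of random simplicial complexes.
\emph{Homology Homotopy Appl.} 15 (2013), 343--374. Erratum: arXiv:1501.03759.

\bibitem{KTV} H.-L.~de Kergorlay, U.~Tillmann and O.~Vipond.
Random \v{C}ech complexes on manifolds with boundary.
\emph{Random Structures Algorithms} 61 (2022). arXiv:1906.07626.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LM} N.~Linial and R.~Meshulam.
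Homological connectivity of random 2-complexes.
\emph{Combinatorica} 26 (2006), 475--487.

\bibitem{Penrose} M.~Penrose.
\emph{Random Geometric Graphs}. Oxford University Press, 2003.

\end{thebibliography}

\end{document}
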